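\documentclass[a4paper,11pt,reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\Sym}{\mathfrak{S}}
\DeclareMathOperator{\br}{Br}
\newcommand{\brnr}{\br_{\mathrm{nr}}}
\DeclareMathOperator{\h}{H}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
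\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\dv}{div}
\renewcommand{\bar}{\overline}

\title{Transcendental Brauer groups of cubic generalised\\ Kummer surfaces: a proof by norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C$ be a smooth plane cubic and let $Y_C$ be the K3 surface obtained from $C\times C$ by dividing out the cyclic permutations of three collinear points. Navone proved that the transcendental Brauer group of $Y_C$ embeds in that of $C\times C$, with equality away from 3. We give a short proof, valid over any field of characteristic zero, by taking norms in an $\Sym_3$-extension of function fields. We also recover his applications to diagonal cubics over $\Q$.
\end{abstract}

\section{Introduction}

A smooth projective variety $X$ over a number field $k$ may have points over every completion of $k$ and yet have no rational point. Many such failures of the Hasse principle are accounted for by the Brauer group, which cuts out a set $X(\mathbb{A}_k)^{\br}$ of adelic points containing $X(k)$; see \cite[Chapter 13]{CTS}. For a K3 surface, Skorobogatov's conjecture \cite{Sko} predicts that $X(k)$ is non-empty whenever this set is.

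To test the conjecture one has to know $\br(X)$. The usual approach is through the subgroups
\[ \br_0(X)=\mathrm{Im}(\br(k)\to\br(X))\ \subset\ \br_1(X)=\ker(\br(X)\to\br(\bar X)) \]
of \emph{constant} and \emph{algebraic} classes. The \emph{transcendental} Brauer group $\br(X)/\br_1(X)$ is the least accessible piece. For a Kummer surface, Skorobogatov and Zarhin \cite[Thm~2.4]{SZ} compared it with the corresponding group of the abelian surface.

Van Luijk \cite{vL} studied an analogue of order 3. Let $C$ be a smooth plane cubic, and let $\rho$ be the automorphism of $C\times C$ sending $(P,Q)$ to $(Q,R)$, where $P,Q,R$ are collinear. The minimal desingularisation $Y_C$ of $(C\times C)/\rho$ is a K3 surface. The purpose of this paper is to give a simpler proof of the following theorem, which is due to Navone \cite[Thm~1.1]{Nav} and is stated there for number fields.

\begin{theorem}[Theorem \ref{main}]\label{thmA}
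Let $C$ be a smooth plane cubic over a field of characteristic zero. For every $n\geq1$, pullback gives an embedding
\[ \frac{\br(Y_C)_n}{\br_1(Y_C)_n}\hookrightarrow\frac{\br(C\times C)_n}{\br_1(C\times C)_n}. \]
Its cokernel is killed by $3$, so it is an isomorphism when $3\nmid n$. Pullback also identifies the prime-to-$3$ parts of $\br(Y_C)/\br_1(Y_C)$ and $\br(C\times C)/\br_1(C\times C)$.
\end{theorem}

The proof in \cite{Nav} is modelled on \cite{SZ}. It constructs an equivariant resolution by two rounds of blow-ups and computes the action of $\rho$ on the N\'eron--Severi group of $\bar C\times\bar C$, which depends on whether there is complex multiplication. It then applies the Hochschild--Serre spectral sequence and compares Betti and Picard numbers. Zhu \cite[Prop.~3.2]{Zhu} uses the same spectral sequence for more general Kummer varieties, and obtains finiteness of the kernel on geometric Brauer groups. The geometric comparison can also be deduced from Van Luijk's determination of the transcendental lattice of $Y_C$ \cite[Prop.~3.9]{vL}, which rests on the structure of the primitive lattice spanned by the eighteen exceptional curves.

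None of these tools is needed here. We use the action of the whole symmetric group $\Sym_3$ on collinear triples. The quotient by $\Sym_3$ is the dual plane, and the quotient by a transposition is a ruled surface over $C$. Both have trivial geometric Brauer group, so a transposition acts as $-1$ on the geometric Brauer groups of $C\times C$ and $Y_C$. On $C\times C$, this forces $\rho$ to act trivially. On $Y_C$, it shows that a class killed by pullback is a cyclic algebra given by a function on the dual plane. That function is a norm from the ruled surface because $\Pic^0(\bar C)$ is divisible by 3, so the class is zero. All we need to know about $Y_C$ is that it is a smooth projective model of the quotient.

The degree 6 map to the dual plane, and the coordinates we use for it, come from \cite[\S2]{vL}. Divisibility of $\Pic^0$, there for the abelian surface, is also one of the steps in \cite{SZ} and \cite{Nav}. The facts on cyclic algebras and the final restriction--corestriction argument are classical. Our contribution is the use of the transpositions in Propositions \ref{trivial} and \ref{injective}.

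For completeness we also prove Navone's two applications \cite[Thms~1.2, 1.3]{Nav}. As in his paper, the algebraic Brauer group is taken from \cite[Prop.~4.2]{vL}.

\begin{theorem}[Corollary \ref{brauerY}, Theorem \ref{noobstruction}]\label{thmB}
Let $C/\Q$ be given by $ax^3+by^3+cz^3=0$, where $abc$ is not a rational cube. Then $\br(Y_C)/\br_0(Y_C)$ is $\Z/2\Z$ if $4abc$ is a rational cube, and is zero otherwise. If $Y_C(\mathbb{A}_\Q)\neq\emptyset$, then $Y_C(\mathbb{A}_\Q)^{\br}\neq\emptyset$.
\end{theorem}

\begin{theorem}[Theorem \ref{cubicpoints}]\label{thmC}
Assume Skorobogatov's conjecture. Then every smooth diagonal plane cubic over $\Q$ that is everywhere locally soluble has a point over a cyclic cubic extension of $\Q$.
\end{theorem}

\subsection*{Outline of the paper}
Section 2 lists the textbook facts that we use, and Section 3 proves Theorem \ref{thmA}. The remaining sections concern only the applications. Section 4 computes the Brauer groups for diagonal cubics, and Section 5 treats the Hasse principle.

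\subsection*{Notation}
\begin{itemize}
\item $k$ is a field of characteristic zero, $\bar k$ is an algebraic closure, and $\Gamma_k=\Gal(\bar k/k)$;
\item $\bar X$ is the base change of a $k$-variety $X$ to $\bar k$, and $\bar\alpha\in\br(\bar X)$ is the image of $\alpha\in\br(X)$;
\item $G_n$ is the $n$-torsion subgroup of an abelian group $G$.
\end{itemize}

\section{Preliminaries}

Let $F$ be a finitely generated extension of the ground field, which will be either $k$ or $\bar k$. Each discrete valuation $v$ of $F$ that is trivial on the ground field has a residue map $\partial_v\colon\br(F)\to\h^1(\kappa(v),\Q/\Z)$, where $\kappa(v)$ is the residue field. The unramified Brauer group $\brnr(F)$ is the intersection of the kernels of these maps.

\begin{lemma}\textnormal{\cite[\S\S1.3, 1.4, 6.2]{CTS}}\label{unramified}
\begin{enumerate}
\item If $X$ is a smooth projective integral variety with function field $F$, then $\br(X)=\brnr(F)$.
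\item Restriction and corestriction for a finite extension $F'/F$ preserve unramified classes. If $F'/F$ is Galois with group $G$, then $\res\circ\cores=\sum_{\gamma\in G}\gamma$.
\item If the ground field is $\bar k$ and $F$ is purely transcendental over the function field of a curve, then $\brnr(F)=0$.
\end{enumerate}
\end{lemma}

Part (i) is Grothendieck's purity theorem. The first assertion of (ii) follows from the formulae $\partial_w\circ\res=e(w/v)\res\circ\,\partial_v$ and $\partial_v\circ\cores=\sum_{w\mid v}\cores\circ\,\partial_w$. Part (iii) is Tsen's theorem together with the invariance of $\brnr$ under purely transcendental extensions.

Next, let $L/K$ be a cyclic cubic extension of such fields, with Galois group $\langle\rho\rangle$. For $f\in K^\times$, let $[f]\in\br(K)$ be the class of the cyclic algebra $L\oplus Lu\oplus Lu^2$, where $u^3=f$ and $u\lambda=\rho(\lambda)u$ for $\lambda\in L$.

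\begin{lemma}\label{cyclic}
\begin{enumerate}
\item The map $f\mapsto[f]$ induces an isomorphism
\[ K^\times/N_{L/K}(L^\times)\xrightarrow{\sim}\ker(\br(K)\to\br(L)). \]
\item If $v$ is inert in $L$ and $\partial_v[f]=0$, then $3$ divides $v(f)$.
\item If an automorphism $\sigma$ of $L$ satisfies $\sigma\rho\sigma^{-1}=\rho^{-1}$, then $\sigma[f]=-[\sigma f]$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), see \cite[\S4.7]{GS}. In (ii), the residue is $v(f)\chi$, where $\chi$ is a character of order 3 defining the residue field extension \cite[\S1.4]{CTS}. For (iii), transport by $\sigma$ gives the relations $u^3=\sigma f$ and $u\lambda=\rho^{-1}(\lambda)u$. Replacing $u$ by $u^{-1}$ turns them into the relations defining $[(\sigma f)^{-1}]$.
\end{proof}

Finally, let $R\subset R'$ be a finite extension of normal domains of finite type over a field. The \emph{norm}, or push-forward, of Weil divisors is defined on height one primes by $N(\qq)=[\kappa(\qq):\kappa(\pp)]\,\pp$, where $\pp=\qq\cap R$. It is transitive in towers. It is also compatible with the field norm: $N(\dv h)=\dv N(h)$ by \cite[Prop.~1.4]{Ful}.

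\section{Transcendental Brauer group of \texorpdfstring{$Y_C$}{Y C}}

\subsection{The surfaces and their function fields}

Let $C\subset\Proj^2_k$ be a smooth cubic. As in \cite[\S2]{vL}, we identify
\[ S:=C\times C=\{(P_1,P_2,P_3)\in C^3 : (P_1)+(P_2)+(P_3)\text{ is a line section of }C\}. \]
The group $\Sym_3$ acts faithfully on $S$ by permuting the points. It is generated by the 3-cycle $\rho$ and the transposition $\sigma$ of $P_2$ and $P_3$. We use the same letters for the induced automorphisms of function fields. The surface $Y=Y_C$ is smooth and projective with $k(Y)=k(S)^\rho$. By Lemma \ref{unramified}, restriction and corestriction for $k(S)/k(Y)$ give maps
\[ \pi^*\colon\br(Y)\to\br(S),\qquad \pi_*\colon\br(S)\to\br(Y),\qquad\text{with }\ \pi^*\pi_*=1+\rho+\rho^2. \]
The maps $\pi^*$ and $\rho$ commute with base change to $\bar k$.

Until Section \ref{descent} the ground field is $\bar k$. After a linear change of coordinates, $\bar C$ is the union of a flex $O$ at infinity and the affine curve $C^\circ\colon y^2=x^3+Ax+B$. Let $(x_i,y_i)$ be the coordinates of $P_i$, and let $y=sx+t$ be the line through the three points. We regard $x_i,y_i,s,t$ as rational functions on $\bar S$ and consider the following fields.
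\[ \xymatrix@R=1.1pc@C=0.6pc{
 & L=\bar k(S) \ar@{-}[dl]_{3} \ar@{-}[dr]^{2} & \\
K=\bar k(Y) \ar@{-}[dr]_{2} & & M=F(x_1) \ar@{-}[dl]^{3} \\
 & F=\bar k(s,t) & } \]
Write $R_K,R_L,R_M$ for the integral closures of $R_F=\bar k[s,t]$ in $K,L,M$.

\begin{lemma}\label{fields}
The functions $s,t$ are algebraically independent, $L/F$ is Galois with group $\Sym_3$, and $M=L^\sigma$. Moreover $\brnr(F)=\brnr(M)=0$, and the class group $\Cl(R_M)$ is divisible.
\end{lemma}
\begin{proof}
Since $y_i=sx_i+t$, the field $L$ is generated over $F$ by the three roots $x_1,x_2,x_3$ of the monic cubic
\[ x^3+Ax+B-(sx+t)^2\in R_F[x]. \]
Hence $[L:F]\leq6$, and $s,t$ are algebraically independent. The group $\Sym_3$ acts faithfully on $L$ and fixes $F$, so it equals $\Gal(L/F)$. The stabiliser of $x_1$ is $\langle\sigma\rangle$, so $M=L^\sigma$.

From $t=y_1-sx_1$ we get
\[ R_F[x_1]=\bar k[x_1,y_1][s]=\bar k[C^\circ][s]. \]
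This is a polynomial ring over $\bar k[C^\circ]$, since its fraction field $M$ has transcendence degree 2. Thus Lemma \ref{unramified}(iii) applies to both $F$ and $M$. The ring is normal and finite over $R_F$, so it is $R_M$. Therefore $\Cl(R_M)=\Cl(C^\circ)=\Pic^0(\bar C)$, which is divisible.
\end{proof}

\subsection{Geometric Brauer groups}

\begin{proposition}\label{trivial}
The automorphism $\rho$ acts trivially on $\br(\bar S)$.
\end{proposition}
\begin{proof}
On $\br(\bar S)=\brnr(L)$, the map $1+\sigma=\res\circ\cores$ factors through $\brnr(M)=0$. So $\sigma$ acts as $-1$, and the commutator $\rho=\sigma\rho\sigma^{-1}\rho^{-1}$ acts trivially.
\end{proof}

\begin{proposition}\label{injective}
The map $\pi^*\colon\br(\bar Y)\to\br(\bar S)$ is injective.
\end{proposition}
\begin{proof}
Let $\alpha\in\brnr(K)$ be split by $L$. By Lemma \ref{cyclic}(i), we have $3\alpha=0$ and $\alpha=[f]$ for some $f\in K^\times$. On $\brnr(K)$, the map $1+\sigma$ factors through $\brnr(F)=0$. Hence $\alpha=-\sigma\alpha=[\sigma f]$ by Lemma \ref{cyclic}(iii), and
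\[ 2\alpha=[g],\qquad\text{where } g=f\cdot\sigma f=N_{K/F}(f)\in F^\times. \]
It suffices to show that $g$ is a norm from $L$ to $K$.

Let $\pp$ be a height one prime of $R_K$, and let $\qq$ be a prime of $R_L$ above it. Either $N_{L/K}(\qq)=\pp$, or $\pp$ is inert and $N_{L/K}(\qq)=3\pp$. In the second case $3\mid v_\pp(f)$ by Lemma \ref{cyclic}(ii), because $\alpha$ is unramified. Therefore $\dv f=N_{L/K}(D)$ for some divisor $D$ of $R_L$.

Since $\Cl(R_M)$ is divisible, we can write $N_{L/M}(D)=\dv h+3D'$, with $h\in M^\times$ and $D'$ a divisor of $R_M$. Computing $N_{L/F}(D)$ through $K$ and through $M$ gives
\[ \dv g=N_{L/F}(D)=\dv N_{M/F}(h)+3N_{M/F}(D'). \]
The ring $R_F=\bar k[s,t]$ has unique factorisation and its units are cubes. Hence $g=N_{M/F}(h)\,e^3$ for some $e\in F^\times$. The three $F$-embeddings of $M$ in $L$ are the restrictions of $1,\rho,\rho^2$, so $N_{M/F}(h)=N_{L/K}(h)$. Thus $g=N_{L/K}(he)$.
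\end{proof}

\begin{remark}
By Proposition \ref{trivial}, $\pi^*\pi_*=3$ on $\br(\bar S)$. The geometric Brauer group of an abelian surface is divisible, so the map in Proposition \ref{injective} is an isomorphism, as in \cite[Prop.~3.7]{Nav}. We shall not need this.
\end{remark}

\subsection{Transcendental Brauer groups}\label{descent}

\begin{theorem}\label{main}
For every $n\geq1$, the maps
\[ \frac{\br(Y)_n}{\br_1(Y)_n}\longrightarrow\frac{\br(S)_n}{\br_1(S)_n}
\qquad\text{and}\qquad
\frac{\br(Y)}{\br_1(Y)}\longrightarrow\frac{\br(S)}{\br_1(S)} \]
induced by $\pi^*$ are injective, and their cokernels are killed by $3$. The first is an isomorphism if $3\nmid n$. The second is an isomorphism on the subgroups of elements of order coprime to $3$.
\end{theorem}
\begin{proof}
If $\alpha\in\br(Y)$ and $\pi^*\alpha\in\br_1(S)$, then $\pi^*\bar\alpha=0$, so $\bar\alpha=0$ by Proposition \ref{injective}. Hence both maps are injective. For $\beta\in\br(S)$, Proposition \ref{trivial} gives
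\[ \pi^*(\pi_*\beta)-3\beta=(\rho\beta-\beta)+(\rho^2\beta-\beta)\in\br_1(S). \]
If $\beta$ is killed by $n$, then so are $\pi_*\beta$ and this difference. Hence both cokernels are killed by 3. An element of order coprime to 3 in either target is divisible by 3 in that group, so it has a preimage. By injectivity, the preimage has the same order. This proves the last two statements.
\end{proof}

\section{Transcendental Brauer group of \texorpdfstring{$S$}{S}}

We turn to the applications. In this section $C/\Q$ is given by $ax^3+by^3+cz^3=0$, and $d=abc$ is not a rational cube. The Jacobian of $C$ is $E\colon y^2=x^3-432d^2$ (see \cite{AKM}), and $\End(\bar E)=\oo=\Z[\omega]$, where $\omega$ is a primitive cube root of unity. Put $\Gamma=\Gamma_\Q$ and $\Gamma'=\Gamma_{\Q(\omega)}$. We identify $\bar C$ with $\bar E$ by taking a flex as origin. By the Kummer sequence, $\br(\bar S)_n$ is a quotient of $\h^2(\bar S,\mu_n)\cong\bigwedge^2\h^1(\bar S,\Z/n)$. Consequently
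\begin{equation}\label{square}
\text{multiplication by $m$ on $\bar S$ acts as $m^2$ on $\br(\bar S)$.}
\end{equation}

\begin{proposition}\textnormal{\cite[Prop.~3.3]{SZ}}\label{SZformula}
For an elliptic curve $E$ over a field $k$ of characteristic zero, $\br(E\times E)_n/\br_1(E\times E)_n$ is isomorphic to the image of $\End_{\Gamma_k}(E_n)$ in $\End(E_n)/(\End(\bar E)/n)$.
\end{proposition}

Let $T_n$ denote this group for our curve $E$ over $\Q$. The next lemma is a special case of Newton's computation \cite[Example~3]{New}. We include a direct proof in the same spirit.

\begin{lemma}\label{torsion}
Let $n>1$ be a power of a prime $l$. Then $T_n=0$, unless $l=2$ and $4d$ is a rational cube. In that case $|T_n|\leq2$ and $T_2\neq0$.
\end{lemma}
\begin{proof}
The module $E_n$ is free of rank one over $\oo/n$, and each $\gamma\in\Gamma'$ acts on it as $u_\gamma+v_\gamma\omega$ with $u_\gamma,v_\gamma\in\Z/n$. Suppose that some $\gamma\in\Gamma'$ does not act on $E_l$ as an element of $\Z/l$. Then $v_\gamma$ is a unit, so every endomorphism commuting with $\gamma$ is $\oo$-linear, and $T_n=0$. We look for such a $\gamma$.

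Over $\Q(\omega)$, the curve $E$ is a twist of $y^2=x^3+1$ by a character with values in $\oo^\times$. Let $p\in\{7,13\}$ be different from $l$. Then $p$ splits in $\oo$, and $y^2=x^3+1$ has good reduction at $p$. So a Frobenius element of $\Gamma'$ above $p$ acts on $E_n$ as an element $u+v\omega\in\oo$ of norm $p$. The equation $(2u-v)^2+3v^2=4p$ gives $1\leq|v|\leq4$, and $|v|\leq3$ if $p=7$. This settles the case $l\geq5$.

There is a point of order 3 with $x=12\sqrt[3]{d^2}\notin\Q(\omega)$. An element of $\Gamma'$ moving this number does not act as $\pm1$ on $E_3$, which settles $l=3$. The points of order 2 have $x^3=6^3\cdot2d^2$. Thus $\Gamma'$ acts trivially on $E_2$ exactly when $2d^2$, or equivalently $4d$, is a rational cube.

There remains the case where $l=2$ and $4d$ is a cube. Let $\tau\in\Gamma$ be complex conjugation. Since $\omega-\bar\omega$ is invertible in $\oo/n$, there is a $\Gamma$-stable decomposition $\End(E_n)=\oo/n\oplus(\oo/n)\tau$ into linear and antilinear maps. So $T_n\cong((\oo/n)\tau)^\Gamma$. If $z\tau$ commutes with $\tau$, then $z\in\Z/n$. If it also commutes with the Frobenius element above 7, then $vz=0$, whence $2z=0$. Thus $|T_n|\leq2$. Finally, $\Gamma$ acts on $E_2$ through $\langle\tau\rangle$, so $\tau$ gives a non-zero element of $T_2$.
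\end{proof}

\begin{theorem}\label{brauerS}
The group $\br(S)/\br_1(S)$ is $\Z/2\Z$ if $4abc$ is a rational cube, and is zero otherwise.
\end{theorem}
\begin{proof}
Over $k'=\Q(C)$ the curve $C$ has a point, so $S_{k'}\cong(E\times E)_{k'}$. Since $\Gamma_{k'}\to\Gamma$ is surjective, Proposition \ref{SZformula} gives $\br(S_{k'})_n/\br_1(S_{k'})_n\cong T_n$. An extension of algebraically closed ground fields induces an injection on Brauer groups \cite[\S5.2]{CTS}. Hence $\br(S)_n/\br_1(S)_n$ embeds in $T_n$. As $n$ runs through the powers of $l$, these groups form an increasing chain whose union is the $l$-primary part of $\br(S)/\br_1(S)$. The upper bound now follows from Lemma \ref{torsion}.

Suppose that $4abc$ is a cube. Since $T_2\neq0$, there is $\beta\in\br(E\times E)_2$ with $\bar\beta\neq0$. Let $H$ be a line section of $C$. The morphism $\varphi\colon C\to E$ sending $P$ to the class of $3(P)-H$ is geometrically multiplication by 3. By \eqref{square}, the image of $(\varphi\times\varphi)^*\beta$ in $\br(\bar S)$ is $9\bar\beta\neq0$.
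\end{proof}

\begin{corollary}\label{brauerY}
The group $\br(Y)/\br_0(Y)$ is $\Z/2\Z$ if $4abc$ is a rational cube, and is zero otherwise.
\end{corollary}
\begin{proof}
Van Luijk \cite[Prop.~4.2]{vL} proved that $\br_1(Y)=\br_0(Y)$ when $abc$ is not a cube. Now apply Theorems \ref{main} and \ref{brauerS}.
\end{proof}

\section{On the Hasse principle}

In \cite{Nav}, the absence of an obstruction is shown by evaluating a quaternion algebra at 2-adic points. We use instead a self-map of $Y$ that makes every Brauer class constant. The idea of using multiplication maps on torsors in this way goes back to Creutz and Viray \cite{CV}. For general results on the prime-to-$p$ part of the Brauer group of Kummer varieties of order $p$, see \cite{SZ2} when $p=2$ and \cite{Zhu} when $p$ is odd.

\begin{theorem}\label{noobstruction}
Let $C$ be as in Section 4. If $Y(\mathbb{A}_\Q)\neq\emptyset$, then $Y(\mathbb{A}_\Q)^{\br}\neq\emptyset$.
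\end{theorem}
\begin{proof}
Consider the $\Q$-morphism $C\to C$ sending $P$ to the third point of $C$ on the tangent at $P$. Geometrically it is multiplication by $-2$. The induced self-map of $S$ therefore commutes with $\rho$ and descends to a dominant rational map $\theta\colon Y\dashrightarrow Y$. By Lemma \ref{unramified}, $\theta^*$ preserves $\br(Y)$.

Let $\alpha\in\br(Y)$. By \eqref{square} and Theorem \ref{brauerS}, we have $\pi^*\theta^*\bar\alpha=4\pi^*\bar\alpha=0$. Proposition \ref{injective} then gives $\theta^*\alpha\in\br_1(Y)=\br_0(Y)$.

Let $U\subset Y$ be a dense open subset on which $\theta$ is a morphism. As $Y$ is smooth, each $Y(\Q_v)$ is Zariski dense, so we can choose $y_v\in U(\Q_v)$. For every $\alpha\in\br(Y)$, the reciprocity law gives
\[ \sum_v\mathrm{inv}_v\,\alpha(\theta(y_v))=\sum_v\mathrm{inv}_v\,(\theta^*\alpha)(y_v)=0. \]
Thus $(\theta(y_v))_v\in Y(\mathbb{A}_\Q)^{\br}$.
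\end{proof}

The last deduction is the same as in \cite{vL} and \cite{Nav}.

\begin{theorem}\label{cubicpoints}
Let $C/\Q$ be a smooth, everywhere locally soluble curve $ax^3+by^3+cz^3=0$. If Skorobogatov's conjecture holds, then $C$ has a point over a cyclic cubic extension of $\Q$.
\end{theorem}
\begin{proof}
Suppose first that $abc$ is a cube. For each prime $p$, the valuations of $a,b,c$ modulo 3 are then all equal or all distinct. The second possibility would give $C(\Q_p)=\emptyset$. Hence $a/b$ is a cube, and $C$ has a rational point.

Suppose now that $abc$ is not a cube. Each $S(\Q_v)$ is Zariski dense in $S$, so $Y$ is everywhere locally soluble. Theorem \ref{noobstruction} and the conjecture give a rational point of $Y$, and hence a $\Gamma$-stable $\rho$-orbit in $S(\bar\Q)$. The action of $\Gamma$ on this orbit commutes with $\rho$, so it factors through a group of order dividing 3. The points of the orbit, and their projections to $C$, are therefore defined over a cyclic cubic field.
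\end{proof}

\begin{thebibliography}{AKM01}

\bibitem[AKM01]{AKM}
S.~Y. An, S.~Y. Kim, D.~C. Marshall, S.~H. Marshall, W.~G. McCallum and A.~R. Perlis,
Jacobians of genus one curves,
\emph{J. Number Theory} 90 (2001), 304--315.

\bibitem[CTS21]{CTS}
J.-L. Colliot-Th\'el\`ene and A.~N. Skorobogatov,
\emph{The Brauer--Grothendieck group},
Springer, 2021.

\bibitem[CV18]{CV}
B.~Creutz and B.~Viray,
Degree and the Brauer--Manin obstruction (with an appendix by A.~N. Skorobogatov),
\emph{Algebra Number Theory} 12 (2018); arXiv:1703.02187.

\bibitem[Ful98]{Ful}
W.~Fulton,
\emph{Intersection theory},
second edition, Springer, 1998.

\bibitem[GS06]{GS}
P.~Gille and T.~Szamuely,
\emph{Central simple algebras and Galois cohomology},
Cambridge University Press, 2006.

\bibitem[Nav25]{Nav}
G.~Navone,
Transcendental Brauer groups of cubic generalised Kummer surfaces,
arXiv:2506.16372.

\bibitem[New16]{New}
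R.~Newton,
Transcendental Brauer groups of products of CM elliptic curves,
\emph{J. London Math. Soc.} (2016), doi:10.1112/jlms/jdv058; see also the corrigendum.

\bibitem[Sko09]{Sko}
A.~N. Skorobogatov,
Diagonal quartic surfaces,
\emph{Oberwolfach Reports}, Report 33/2009.

\bibitem[SZ12]{SZ}
A.~N. Skorobogatov and Yu.~G. Zarhin,
The Brauer group of Kummer surfaces and torsion of elliptic curves,
\emph{J. reine angew. Math.} 666 (2012), 115--140; arXiv:0911.2261.

\bibitem[SZ17]{SZ2}
A.~N. Skorobogatov and Yu.~G. Zarhin,
Kummer varieties and their Brauer groups,
\emph{Pure Appl. Math. Q.} 13 (2017); arXiv:1612.05993.

\bibitem[vL11]{vL}
R.~van Luijk,
Cubic points on cubic curves and the Brauer--Manin obstruction on K3 surfaces,
\emph{Acta Arith.} 146 (2011); arXiv:0708.2752.

\bibitem[Zhu25]{Zhu}
E.~Zhu,
Brauer--Manin obstruction on generalized Kummer varieties,
arXiv:2510.16328.

\end{thebibliography}

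\end{document}
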